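\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\bE}{\mathbb E}
\newcommand{\bP}{\mathbb P}
\newcommand{\bu}{{\bf u}}
\newcommand{\bb}{{\bf b}}
\newcommand{\bff}{{\bf f}}
\newcommand{\cR}{\mathcal R}
\newcommand{\cX}{\mathcal X}
\title{A Short Proof of Global Well-posedness for the 2D Stochastic Self-consistent
Keller-Segel-Navier-Stokes System with Subcritical Cellular Mass}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The stochastic self-consistent Keller-Segel-Navier-Stokes system models chemotactic cells that
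act by friction on a randomly forced planar fluid. We give a short proof of the theorem of Kong,
Lai and Tawri that, for cellular mass below $8\pi$, this system has a unique global mild solution,
with moment bounds for its higher norms and its free energy on finite time intervals. The proof
rests on a non-random bound for the cell density, found for deterministic flows by Wang, Wei and
Zhang. We derive that bound by examining a single maximum point, without rearrangements. Global
existence then requires no entropy estimate.
\end{abstract}

\section{Introduction}
This note concerns the stochastic Keller-Segel-Navier-Stokes (KS-NS) system in the plane,
\begin{equation}\label{sys}
\left\{
\begin{array}{ll}
dn=\big(\Delta n-\nabla\cdot(n\nabla c)-\bu\cdot\nabla n\big)dt,\qquad -\Delta c=n,
&x\in\R^2,\ t>0,\\
d\bu+\big((\bu\cdot\nabla)\bu+\nabla P\big)dt=(\Delta\bu+n\nabla c)dt+\bff(\bu)dW_t,
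\quad\nabla\cdot\bu=0,&x\in\R^2,\ t>0,\\
(n,\bu)(\cdot,0)=(n_0,\bu_0),&x\in\R^2.
\end{array}\right.
\end{equation}
Cells of density $n$ climb the gradient of a chemical $c$ that they emit, and are carried by a
fluid with velocity $\bu$ and pressure $P$. The fluid feels the friction $n\nabla c$ and a random
force driven by a Wiener process $W$.

Without the fluid, \eqref{sys} is the Patlak-Keller-Segel model \cite{Pat,KS}, for which $8\pi$ is
the critical value of the mass $M=\int n_0\,dx$. Two classical methods give global existence when
$M<8\pi$. One combines the free energy with the logarithmic Hardy-Littlewood-Sobolev (HLS)
inequality \cite{BDP}. The other, due to D\'iaz, Nagai and Rakotoson \cite{DN,DNR}, is a comparison
principle for the decreasing rearrangement of $n$.

Gong and He \cite{GH} introduced the deterministic KS-NS system and treated $M<8\pi$ by the first
method, starting from the free energy
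\begin{equation}\label{J}
\mathcal J[n,\bu]=\int_{\R^2}\Big(n\ln n-\frac12nc+\frac12|\bu|^2\Big)dx .
\end{equation}
Lai, Wei and Zhou \cite{LWZ} reached $M=8\pi$. More recently Wang, Wei and Zhang \cite{WWZ}
observed that the second method is unaffected by incompressible transport. They covered
$M\le8\pi$, and for $M<8\pi$ they obtained the velocity-independent bound
\begin{equation}\label{K}
n\le K:=\frac{8\pi}{8\pi-M}\,\|n_0\|_{L^\infty}.
\end{equation}

On the stochastic side, Zhai and Zhang \cite{ZZ} studied a chemotaxis-fluid model in which the
force comes from a prescribed potential. Global well-posedness of \eqref{sys} for $M<8\pi$ is the
main theorem of Kong, Lai and Tawri \cite{KLT}, who follow the first method. They apply It\^o
calculus to a modified free energy, bound exponential moments of the entropy up to an additional
stopping time, truncate $n$ at a random level, and then estimate in turn $\|n\|_{L^2}$,
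$\|n\|_{L^4}$, the vorticity and $\|\nabla\bu\|_{L^{2+\epsilon}}$.

Our purpose is to give a simpler proof of that theorem. Since the equation for $n$ contains no
stochastic integral, \eqref{K} can be proved path by path. The fluid is then driven by a force
with a non-random bound in $L^2$, and one application of It\^o's formula gives global existence.
This order of steps is the one used in \cite{WWZ} for the deterministic problem. The free energy
bounds become elementary consequences.

The main new ingredient is a direct proof of \eqref{K}. In \cite{WWZ} one rearranges $n$,
differentiates the rearranged mass in time, derives a degenerate parabolic inequality from the
coarea formula, and proves a comparison principle for that inequality. We work instead with the
truncated mass $\int(n-\lambda)_+dx$, which is the Legendre transform of the rearranged mass, and
look at one point where it exceeds an explicit barrier the most. At that point we can freeze the
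superlevel set, so that only the barrier and an integral over a fixed set are differentiated. We
also shorten the local theory: one bilinear estimate yields existence and uniqueness, and one
induction yields the regularity with all its moments.

\subsection{Definitions and Main Results}
We write $H^{\alpha,p}$ for the Bessel potential spaces on $\R^2$, which equal $W^{\alpha,p}$ for
integer $\alpha$, and $H^\alpha=H^{\alpha,2}$. A subscript $\sigma$ indicates divergence-free
fields, and $\mathcal P$ is the Helmholtz projection. In the whole plane $\mathcal P$ commutes with
$\Delta$, so the semigroup of the Stokes operator $A=-\mathcal P\Delta$ is $e^{t\Delta}$, and the
domain of $A^\beta$ in $L^p_\sigma$ is $H^{2\beta,p}_\sigma$. The chemical is the Newtonian
potential $c=-\frac1{2\pi}\ln|\cdot|*n$. The equations involve only
$\nabla c=-\frac{x}{2\pi|x|^2}*n$.

Fix a stochastic basis $(\Omega,\mathcal F,\{\mathcal F_t\},\bP)$ satisfying the usual conditions,
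and a cylindrical Wiener process $W=\sum_jW^je_j$ on a Hilbert space $U$ with orthonormal basis
$\{e_j\}_{j\ge1}$. (For a Wiener process with covariance $Q$, replace $\bff$ by $\bff Q^{1/2}$.) The
fields $\bff_j(\bu)=\bff(\bu)e_j$ are divergence free and satisfy the hypotheses of \cite{KLT}: for
$\beta\in[0,1]$, $1<p<\infty$ and $\bu,\bu'\in H_\sigma^{2\beta,p}$,
\begin{align}
\Big\|\Big(\sum_j|A^\beta\bff_j(\bu)|^2\Big)^{1/2}\Big\|_{L^p}
&\le C_{\beta,p}\big(1+\|A^\beta\bu\|_{L^p}\big),\tag{H1}\\
\Big\|\Big(\sum_j|A^\beta(\bff_j(\bu)-\bff_j(\bu'))|^2\Big)^{1/2}\Big\|_{L^p}
&\le C_{\beta,p}\|A^\beta(\bu-\bu')\|_{L^p}.\tag{H2}
\end{align}
These square function norms are equivalent to the norms of $\gamma$-radonifying operators into
$L^p$. We shall use only the resulting property
\begin{equation}\label{Lip}
\bff:H^{\alpha,p}_\sigma\to\gamma(U,H^{\alpha,p}_\sigma)
\text{ is globally Lipschitz for }0\le\alpha\le2,\ 2\le p<\infty .
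\end{equation}
For pairs $X=(n,\bu)$ and $X'=(n',\bu')$, put
\[
B(X,X')=\Big(-\nabla\cdot\big(n\bu'+n\nabla c'\big),\
\mathcal P\big(n\nabla c'-\nabla\cdot(\bu\otimes\bu')\big)\Big),
\]
with the convention $\nabla\cdot(\bu\otimes\bu')=(\bu\cdot\nabla)\bu'$, and let $X_0=(n_0,\bu_0)$.

\begin{definition}\label{def}
Let $V=L^p\times L^a_\sigma$ for some $\frac43\le p<2$ and $4\le a<\infty$. A continuous adapted
$V$-valued process $X=(n,\bu)$ is a \textbf{mild solution} of \eqref{sys} if, for each $t\ge0$,
almost surely
\begin{equation}\label{mild}
X(t)=e^{t\Delta}X_0+\int_0^te^{(t-s)\Delta}B(X,X)\,ds
+\int_0^te^{(t-s)\Delta}\big(0,\bff(\bu)\big)\,dW_s .
\end{equation}
If $\tau$ is a stopping time and \eqref{mild} is only required on $\{t\le\tau\}$, we call
$(X,\tau)$ a \textbf{local mild solution}.
\end{definition}

The mild solutions of \cite{KLT} have $\bu$ continuous in $L^s_\sigma\cap\dot W^{1,r}$ with
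$s,r>2$, hence in $L^a$ for every $a\ge s$. They have $n$ continuous in some $L^p$, and
$p=2-\epsilon$ in the existence and uniqueness proofs given there. Our range of $p$ is the whole
range in which the HLS and H\"older inequalities define $n\nabla c$ as a locally integrable
function. Solutions with $p\ge2$ and bounded $\|n\|_{L^1}$ fall in it by interpolation.

\begin{theorem}\label{main}
Assume \textup{(H1)--(H2)}. Let the deterministic data satisfy, for all $1<p<\infty$,
\[
0<n_0\in L^1\cap W^{2,p}\cap C^2,\qquad n_0\ln(1+|x|)\in L^1,\qquad \bu_0\in W^{2,p}_\sigma,
\]
and let $M=\int n_0\,dx<8\pi$. Then \eqref{sys} has a unique global mild solution. For all
$0<\delta<T<\infty$, $1\le k<\infty$ and $2\le p<\infty$ it has the following properties.
\begin{itemize}
\item[(i)] Almost surely, $\int n(t)\,dx=M$ and $0<n(t)\le K$ for all $t\ge0$, with $K$ as in
\eqref{K}.
\item[(ii)] $n,\bu\in L^k(\Omega;C([0,T];W^{2,p}))$ and $n\in L^k(\Omega;C^1([\delta,T];C^2_b))$.
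Moreover $n$, $\partial_tn$, $\nabla n$, $\nabla^2n$ are continuous on $\R^2\times[0,\infty)$, and
their suprema over any compact set belong to $L^k(\Omega)$.
\item[(iii)] The free energy \eqref{J} and its dissipation satisfy
\[
\bE\sup_{t\le T}|\mathcal J[n,\bu](t)|^k+\bE\bigg[\int_0^T\!\!\int_{\R^2}
\Big(2n|\nabla(\ln n-c)|^2+\frac12|\nabla\bu|^2\Big)dx\,dt\bigg]^k\le C_{k,T}.
\]
\end{itemize}
\end{theorem}

\begin{remark}
This is \cite[Theorem 1]{KLT}, with three necessary corrections to its wording. As printed, that
statement has $\bu\in L^2(\Omega;L^\infty(0,\infty;W^{2,2+\epsilon}))$, omits the second
expectation in (iii), and has $n\in L^2(\Omega;C^1([0,\infty);C^2))$.

The first must be read locally in time, and the expectation must be restored. To see this, take
$n_0$ radial. For $\bff=0$ and $\bu_0=0$, uniqueness makes the solution invariant under rotations
and reflections, so it is $(\bar n,0)$ with $\bar n$ radial. Now take $\bff(\bu)dW=\bu\,dW^1$ and
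$\bu_0=\nabla^\perp e^{-|x|^2}$. The solution is $n=\bar n$, $\bu=e^{W^1_t-t/2}e^{t\Delta}\bu_0$,
because $\bu\cdot\nabla\bar n=0$ while $(\bu\cdot\nabla)\bu$ and $\bar n\nabla\bar c$ are
gradients. Then $\bE\|\bu(t)\|_{L^p}^2=e^t\|e^{t\Delta}\bu_0\|_{L^p}^2\to\infty$, and
$\int_0^T\|\nabla\bu\|_{L^2}^2dt$ is an unbounded random variable.

The third must be read at $t=0$ as in (ii). Indeed, for $\bu_0=0$ we have
$\partial_tn(0)=\Delta n_0+n_0^2-\nabla n_0\cdot\nabla c_0$. This is not in $C^2$ unless
$\Delta n_0\in C^1$, which the hypotheses do not imply.
\end{remark}

Section \ref{s2} lists the standard inequalities that we use. Section \ref{s3} solves a cut-off
system and proves uniqueness and regularity. Section \ref{s4} proves \eqref{K}, removes the
cut-off and bounds the free energy.

\section{Preliminaries}\label{s2}
Constants implied by $\lesssim$ may depend on $T$, the exponents, the data and $\bff$. They never
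depend on $\omega$ or on the cut-off level $m$ introduced below. Integrals without a domain are
over $\R^2$. We use freely that $\mathcal P$ is bounded on $H^{\alpha,p}$ for $1<p<\infty$, and
that $H^{\alpha,p}\subset C^j_b$ when $\alpha-2/p>j$.

For the chemical gradient we have
\begin{gather}
\|\nabla c\|_{L^q}\lesssim\|n\|_{L^p}\qquad(1<p<2,\ \tfrac1q=\tfrac1p-\tfrac12),\label{hls}\\
\|\nabla c\|_{L^\infty}\lesssim\|n\|_{L^1}+\|n\|_{L^\infty},\qquad
\|\nabla c\|_{H^{\alpha,p}}\lesssim\|n\|_{L^1}+\|n\|_{H^{\alpha,p}}
\quad(\alpha\ge0,\ 2<p<\infty).\label{gradc}
\end{gather}
Here \eqref{hls} is the HLS inequality. For \eqref{gradc}, split $x/|x|^2$ with a smooth cut-off
into an integrable part and a part that lies, with all its derivatives, in $L^p$ for
$2<p\le\infty$, and apply Young's inequality.

For $0<t\le T$ the heat semigroup satisfies
\begin{align}
\|\nabla^je^{t\Delta}g\|_{L^q}&\lesssim t^{-\frac j2-\frac1p+\frac1q}\|g\|_{L^p}
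&&(j=0,1,\ 1\le p\le q\le\infty),\label{heat1}\\
\|e^{t\Delta}g\|_{H^{\alpha+\eta,p}}&\lesssim t^{-\eta/2}\|g\|_{H^{\alpha,p}}
&&(\alpha\in\R,\ \eta\ge0,\ 1<p<\infty).\label{heat2}
\end{align}
The fractional Leibniz rule \cite{GO} gives
\begin{equation}\label{prod}
\|gh\|_{H^{\alpha,p}}\lesssim\|g\|_{H^{\alpha,2p}}\|h\|_{H^{\alpha,2p}}
\qquad(\alpha\ge0,\ 1<p<\infty).
\end{equation}

The next lemma is the usual factorization estimate for an analytic semigroup on a UMD space of
type $2$. That estimate gains the power $\beta$ of the generator when $\beta+1/k<1/2$, and we take
$\beta=1/4$.

\begin{lemma}[{\cite[Section 3]{Brz}, \cite[Section 4]{NVW}}]\label{conv}
Let $\alpha\ge0$, $2\le p<\infty$, $4<k<\infty$, and let
$g\in L^k(\Omega\times(0,T);\gamma(U,H^{\alpha,p}))$ be progressively measurable. Then
$Z(t)=\int_0^te^{(t-s)\Delta}g\,dW_s$ has a version with paths in $C([0,T];H^{\alpha+1/2,p})$, and
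\[
\bE\sup_{s\le t}\|Z(s)\|^k_{H^{\alpha+1/2,p}}
\lesssim\bE\int_0^t\|g\|^k_{\gamma(U,H^{\alpha,p})}\,ds\qquad(t\le T).
\]
\end{lemma}

The constant $8\pi$ will come from the isoperimetric inequality, in the following form.

\begin{lemma}[\cite{FF}]\label{iso}
Every $g\in W^{1,1}(\R^2)$ satisfies $4\pi\|g\|_{L^2}^2\le\|\nabla g\|_{L^1}^2$.
\end{lemma}

\section{Local-in-time Existence}\label{s3}
From now on the hypotheses of Theorem \ref{main} are in force. We construct the solution in
\[
Y=(L^1\cap C_0)\times H^1_\sigma ,
\]
where $C_0$ is the space of continuous functions vanishing at infinity. The space $Y$ contains
$X_0$ and embeds in every space $V$ of Definition \ref{def}. Let $\cX$ stand for either $Y$ or one
of these $V$.

\begin{lemma}\label{bil}
There is $\kappa=\kappa(\cX)<1$ such that
$\|e^{t\Delta}B(X,X')\|_{\cX}\lesssim t^{-\kappa}\|X\|_{\cX}\|X'\|_{\cX}$ for $0<t\le T$.
\end{lemma}

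\begin{proof}
We bound each product by H\"older's inequality and \eqref{hls}, and then use \eqref{heat1},
applying $\mathcal P$ after $e^{t\Delta}$.

If $\cX=Y$, then $\bu,\bu',\nabla c'\in L^4$. Hence $n(\bu'+\nabla c')\in L^1\cap L^4$, while
$n\nabla c'$ and $(\bu\cdot\nabla)\bu'$ lie in $L^{4/3}$. The operators
$\nabla e^{t\Delta}:L^1\cap L^4\to L^1\cap C_0$ and $e^{t\Delta}:L^{4/3}\to H^1$ have norm
$\lesssim t^{-3/4}$.

If $\cX=L^p\times L_\sigma^a$, then $n\bu'\in L^{pa/(p+a)}$ and $\bu\otimes\bu'\in L^{a/2}$, and
both terms contribute $t^{-1/2-1/a}$. Also $n\nabla c'\in L^q$ with
$\frac1q=\frac2p-\frac12\le1$. This term contributes $t^{-1/p}$ to the first component and
$t^{-1/q+1/a}$ to the second.
\end{proof}

As is customary \cite{FG,ZZ,KLT}, we cut off the nonlinearity. The radial retraction
$\pi_mX=\min\{1,m/\|X\|_{\cX}\}X$ is $2$-Lipschitz and bounded by $m$. Let $\Phi_m(X)$ be the
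right side of \eqref{mild} with $B(X,X)$ replaced by $B(\pi_mX,\pi_mX)$. A fixed point of $\Phi_m$
solves
\begin{equation}\label{cut}
X(t)=e^{t\Delta}X_0+\int_0^t\theta(s)\,e^{(t-s)\Delta}B(X,X)\,ds
+\int_0^te^{(t-s)\Delta}\big(0,\bff(\bu)\big)\,dW_s
\end{equation}
with $\theta=\min\{1,m/\|X\|_{\cX}\}^2$, a continuous adapted process with values in $[0,1]$.

\begin{theorem}\label{local}
Let $\cX=Y$ and $m>\|X_0\|_Y$. Then $\Phi_m$ has an adapted fixed point $X_m$ that belongs to
$L^k(\Omega;C([0,T];Y))$ for all finite $k$ and $T$. In particular $(X_m,\tau_m)$ is a local mild
solution, where $\tau_m=\inf\{t:\|X_m(t)\|_Y\ge m\}$.
\end{theorem}

\begin{proof}
We argue for either choice of $\cX$. Fix $k>\max\{4,(1-\kappa)^{-1}\}$, and let $S_T$ be the
Banach space of adapted elements of $L^k(\Omega;C([0,T];\cX))$. By Lemma \ref{bil},
\[
\big\|e^{t\Delta}\big(B(\pi_mX,\pi_mX)-B(\pi_mX',\pi_mX')\big)\big\|_{\cX}
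\lesssim m\,t^{-\kappa}\|X-X'\|_{\cX},
\]
and $t^{-\kappa}\in L^{k/(k-1)}(0,T)$. Apply H\"older's inequality to the time integral, and Lemma
\ref{conv} with \eqref{Lip} to the stochastic integral. For $X,X'\in S_T$ and $t\le T$ this gives
\begin{equation}\label{contr}
\bE\sup_{s\le t}\|\Phi_m(X)(s)-\Phi_m(X')(s)\|_{\cX}^k
\le C_m\int_0^t\bE\|X(s)-X'(s)\|_{\cX}^k\,ds .
\end{equation}
The paths of $\Phi_m(X)$ are continuous, by Lemma \ref{conv} and by dominated convergence after
the substitution $s\mapsto t-s$ in the time integral. Since $\Phi_m(0)\in S_T$, the map $\Phi_m$
preserves $S_T$. By \eqref{contr} its $j$-th iterate has Lipschitz constant at most
$((C_mT)^j/j!)^{1/k}$, which tends to $0$. So there is a unique fixed point, and by uniqueness it
does not depend on $k$ or $T$. Finally, $\theta=1$ on $[0,\tau_m]$.
\end{proof}

\begin{theorem}\label{uniq}
If $(X,\tau)$ and $(X',\tau')$ are local mild solutions with values in the same space $V$, then
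almost surely $X(t)=X'(t)$ for all $t\le\tau\wedge\tau'$.
\end{theorem}

\begin{proof}
Take $\cX=V$ and $m>2\|X_0\|_V$. Stop both processes at
$\rho=\tau\wedge\tau'\wedge\inf\{t:\|X(t)\|_V+\|X'(t)\|_V\ge m\}$. The stopped processes lie in
$S_T$. By locality of the stochastic integral they agree on $[0,\rho]$ with their images under
$\Phi_m$. Hence, by \eqref{contr}, the bounded function
$D(t)=\bE\sup_{s\le t\wedge\rho}\|X(s)-X'(s)\|_V^k$ satisfies $D(t)\le C_m\int_0^tD(s)\,ds$. Thus
$D=0$, and we let $m\to\infty$.
\end{proof}

The next result will be applied twice, first to $X_m$ and then to the global solution.

\begin{theorem}\label{reg}
Let $\theta$ be any continuous adapted process with values in $[0,1]$. Let $X=(n,\bu)$ be an
adapted solution of \eqref{cut} that belongs to $L^k(\Omega;C([0,T];Y))$ for all finite $k$ and
$T$. Then $X$ has the regularity stated in Theorem \ref{main}\textup{(ii)}. Moreover, almost
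surely and for all $t$, we have $n>0$, $\int n\,dx=M$ and
\begin{equation}\label{test}
\int\varphi(n)\,\partial_tn\,dx=-\int\varphi'(n)|\nabla n|^2dx+\theta\int n\,\psi(n)\,dx,
\qquad\psi(r):=\int_0^rz\varphi'(z)\,dz,
\end{equation}
for every Lipschitz, piecewise $C^1$ function $\varphi$ with $\varphi(0)=0$.
\end{theorem}

\begin{proof}
Let $\cR^\alpha$ be the class of adapted processes that lie in
$L^k(\Omega;C([0,T];H^{\alpha,p}))$ for all finite $k$, $T$ and all $2\le p<\infty$. Define
$\cR_+^\alpha$ in the same way, using all intervals $[\delta,T]$ with $\delta>0$. For $\alpha\ge0$
both classes are algebras, by \eqref{prod} and H\"older's inequality in $\Omega$. By \eqref{prod}
and \eqref{gradc}, each is stable under multiplication by $\nabla c$ as soon as it contains $n$.

\smallskip\noindent\textbf{Step 1: Regularity up to $t=0$.}
We have $X\in\cR^0$ by Sobolev embedding, and $e^{t\Delta}X_0\in\cR^2$. Suppose that
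$X\in\cR^\alpha$ with $0\le\alpha\le2$. Then $n\bu$, $n\nabla c$ and $\bu\otimes\bu$ lie in
$\cR^\alpha$, so $B(X,X)\in\cR^{\alpha-1}$. By \eqref{heat2} with $\eta=3/2$, the time integral in
\eqref{cut} lies in $\cR^{\alpha+1/2}$. So does the stochastic integral, by \eqref{Lip} and Lemma
\ref{conv}. Taking $\alpha=0,\frac12,1,\frac32,2$ in turn, we obtain
\begin{equation}\label{R2}
X\in\cR^2,\qquad X-e^{t\Delta}X_0\in\cR^{5/2}.
\end{equation}
In particular $\bb:=\bu+\nabla c$ lies in $W^{1,\infty}$, with $\nabla\cdot\bb=-n$, and
$n\in C^1([0,T];L^2)$ solves
\begin{equation}\label{neq}
\partial_tn-\Delta n=g,\qquad
g:=-\theta\,\nabla\cdot(n\bb)=\theta\,(n^2-\bb\cdot\nabla n)\in\cR^1 .
\end{equation}
Put $w=n-e^{t\Delta}n_0$. Then $w$, $\nabla w$, $\nabla^2w$ and $\partial_tw=\Delta w+g$ lie in
$\cR^{1/2}$, hence in $L^k(\Omega;C([0,T];C_b))$. The same derivatives of $e^{t\Delta}n_0$ are
non-random and continuous up to $t=0$, because $n_0$, $\nabla n_0$ and $\nabla^2n_0$ are
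continuous and square integrable.

\smallskip\noindent\textbf{Step 2: Regularity for $t>0$.}
By \eqref{R2}, $X\in\cR_+^{5/2}$. If $n\in\cR_+^\alpha$ with $1\le\alpha\le\frac72$, then
$g\in\cR_+^{\alpha-1}$. Duhamel's formula started at time $\delta/2$, together with \eqref{heat2}
for $\eta=15/8$, then gives $n\in\cR_+^{\alpha+7/8}$. Two such steps from $\alpha=5/2$ give
$n\in\cR_+^{17/4}$ and $\partial_tn=\Delta n+g\in\cR_+^{9/4}$. Since $H^{9/4,p}\subset C_b^2$ for
$p>8$, this completes the proof of (ii).

\smallskip\noindent\textbf{Step 3: The identity, mass and positivity.}
Multiply \eqref{neq} by $\varphi(n)\in H^1$ and integrate by parts. Since $\psi(n)\in W^{1,1}$,
the drift term equals
\[
\theta\int n\varphi'(n)\nabla n\cdot\bb\,dx=\theta\int\nabla\psi(n)\cdot\bb\,dx
=\theta\int n\,\psi(n)\,dx,
\]
which proves \eqref{test}. Since $n\bb\in C([0,T];L^1)$, integrating the first component of
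\eqref{cut} over $\R^2$ gives $\int n\,dx=M$. For $\varphi(r)=\min\{r,0\}$ we have
$\psi=\varphi^2/2$, so the right side of \eqref{test} is nonpositive. Thus $\|\varphi(n)\|_{L^2}$
is nonincreasing, and $n\ge0$. Finally $n$ is a classical solution of
$\partial_tn-\Delta n+\theta\,\bb\cdot\nabla n\ge0$ with $n_0>0$, so $n>0$ by the strong maximum
principle.
\end{proof}

\section{Global-in-time Existence}\label{s4}
The velocity does not appear in \eqref{test}. We now show that this identity implies \eqref{K}.
The barrier $G$ below is the truncated mass of the steady state $K(1+K|x|^2/8)^{-2}$, and is the
Legendre transform of the barrier in \cite{WWZ}. The use of the isoperimetric inequality on a thin
layer between two levels goes back to Talenti \cite{Tal}. For maximum-point arguments applied to
radial mass functions, see \cite{KY}.

\begin{lemma}\label{key}
In the setting of Theorem \ref{reg}, almost surely $n\le K$ on $\R^2\times[0,\infty)$.
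\end{lemma}

\begin{proof}
Fix a sample path and $T>0$. For $(t,\lambda)\in[0,T]\times[0,K]$ define the continuous functions
\[
F(t,\lambda)=\int(n(t)-\lambda)_+\,dx,\qquad G(\lambda)=8\pi(1-y)^2,\quad y=\sqrt{\lambda/K}.
\]
Since $G(K)=0$, it is enough to prove $F\le G$. On $(0,K]$ we have $G'=-8\pi y(1-y)/\lambda$ and
$G''=4\pi y/\lambda^2$. Hence $G'(K)=0$, the function $G''$ is positive and decreasing, and
\begin{equation}\label{ode}
4\pi\,\frac{G'}{G''}+\lambda\,(G-\lambda G')=0 .
\end{equation}

\noindent\textbf{Step 1: The edges $\lambda=0$ and $t=0$.}
We have $F(t,0)=M<G(0)$. Put $\mu=M/(8\pi)$, so that $\|n_0\|_{L^\infty}=(1-\mu)K$. From
$(n_0-\lambda)_+\le n_0\,(1-\lambda/\|n_0\|_{L^\infty})_+$ we get
\[
F(0,\lambda)\le8\pi\mu\Big(1-\frac{y^2}{1-\mu}\Big)_+
=8\pi\Big((1-y)^2-\frac{(1-\mu-y)^2}{1-\mu}\Big)_+\le G(\lambda).
\]

\noindent\textbf{Step 2: A maximum point.}
Suppose that $e^{-Kt}(F-G)$ has a positive maximum at $(t_0,\lambda_0)$. By Step 1, $t_0>0$ and
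$\lambda_0>0$. Set
\[
d=F(t_0,\lambda_0)-G(\lambda_0)>0,\qquad E=\{x:n(x,t_0)>\lambda_0\},
\]
so that $0<|E|<\infty$. We have $\int_E(n(t)-\lambda)\,dx\le F(t,\lambda)$ for all $(t,\lambda)$,
with equality at $(t_0,\lambda_0)$. Therefore the function
\[
e^{-Kt}\Big(\int_En(t)\,dx-\lambda|E|-G(\lambda)\Big),
\]
which is $C^1$ for $\lambda>0$, is also maximal at $(t_0,\lambda_0)$. Its $\lambda$-derivative at
$\lambda=K$ is negative, so $\lambda_0<K$. At $(t_0,\lambda_0)$ its $\lambda$-derivative thus
vanishes, and its $t$-derivative is nonnegative. With $n$ and $\partial_tn$ evaluated at $t_0$
from now on, this gives
\begin{equation}\label{first}
|E|=-G'(\lambda_0),\qquad\int_E\partial_tn\,dx\ge Kd,\qquad
\int_En\,dx=d+G(\lambda_0)-\lambda_0G'(\lambda_0).
\end{equation}
Next let $\nu(h)=|\{\lambda_0<n\le\lambda_0+h\}|$. For $0<h<K-\lambda_0$, the layer-cake formula
and the maximality of $F(t_0,\cdot)-G$ at $\lambda_0$ yield
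\begin{align*}
\int_0^h\nu(z)\,dz&=F(t_0,\lambda_0+h)-F(t_0,\lambda_0)+h|E|\\
&\le G(\lambda_0+h)-G(\lambda_0)-hG'(\lambda_0)\le\frac{h^2}2\,G''(\lambda_0).
\end{align*}
Consequently there are arbitrarily small $h>0$ with $\nu(h)\le h\,G''(\lambda_0)$.

\smallskip\noindent\textbf{Step 3: The contradiction.}
For such $h$ take $\varphi(r)=\min\{(r-\lambda_0)_+/h,\,1\}$. The function $\varphi(n)$ is in
$H^1$ and vanishes outside $E$, so it is in $W^{1,1}$. Lemma \ref{iso} and the Cauchy-Schwarz
inequality give
\[
4\pi\int\varphi(n)^2dx\le\Big(\int\varphi'(n)|\nabla n|\,dx\Big)^2
\le\frac{\nu(h)}h\int\varphi'(n)|\nabla n|^2dx
\le G''(\lambda_0)\int\varphi'(n)|\nabla n|^2dx .
\]
Also $0\le\psi(n)\le(\lambda_0+h)\mathbf 1_E$ and $\theta\le1$. Hence \eqref{test} implies
\[
\int\varphi(n)\,\partial_tn\,dx
\le-\frac{4\pi}{G''(\lambda_0)}\int\varphi(n)^2dx+(\lambda_0+h)\int_En\,dx .
\]
As $h\to0$ through these values, $\varphi(n)\to\mathbf 1_E$ in $L^2$. By \eqref{first} and
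\eqref{ode} we conclude that
\[
Kd\le4\pi\frac{G'(\lambda_0)}{G''(\lambda_0)}
+\lambda_0\big(d+G(\lambda_0)-\lambda_0G'(\lambda_0)\big)=\lambda_0d .
\]
This is impossible, because $d>0$ and $\lambda_0<K$.
\end{proof}

\begin{proposition}\label{unif}
For all finite $k\ge2$ and $T$ we have $\bE\sup_{t\le T}\|X_m(t)\|_Y^k\le C_{k,T}$, with
$C_{k,T}$ independent of $m$.
\end{proposition}

\begin{proof}
Write $X_m=(n,\bu)$. By Theorem \ref{reg}, Lemma \ref{key} and \eqref{gradc},
\begin{equation}\label{force}
\|n\|_{L^1}+\|n\|_{L^\infty}+\|\nabla c\|_{L^\infty}+\|n\nabla c\|_{L^2}\lesssim1 .
\end{equation}
By \eqref{R2}, $\bu\in L^2(\Omega;C([0,T];H^2))$, so its mild equation can be written as
\[
d\bu=\big(\Delta\bu+\theta\,\mathcal P(n\nabla c-(\bu\cdot\nabla)\bu)\big)dt+\bff(\bu)\,dW_t .
\]
The drift is square integrable in $L^2$ and the noise coefficient in $\gamma(U,H^1)$. It\^o's
formula for the squared norm in the triple $H^2\subset H^1\subset L^2$
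\cite[Theorem 4.2.5]{PR} therefore applies. The field $(\bu\cdot\nabla)\bu$ is orthogonal to $\bu$
in $L^2$. In the plane it is also orthogonal to $\Delta\bu$: with $v=\nabla\times\bu$, their
inner product is $-\int v\,\bu\cdot\nabla v\,dx=0$. Thus $\xi=1+\|\bu\|_{H^1}^2$ satisfies
\[
d\xi=\Big(2\big(\Delta\bu+\theta n\nabla c,\ \bu-\Delta\bu\big)_{L^2}
+\|\bff(\bu)\|^2_{\gamma(U,H^1)}\Big)dt+dN,\qquad dN=2\big(\bu,\bff(\bu)dW_t\big)_{H^1}.
\]
By Young's inequality the first term of the drift is at most
$\|\bu\|_{L^2}^2+2\|n\nabla c\|_{L^2}^2$. By \eqref{force} and \eqref{Lip}, the drift is therefore
at most $C\xi$, and $d\langle N\rangle\lesssim\xi^2dt$. The Burkholder-Davis-Gundy and H\"older
inequalities give
\[
\bE\sup_{s\le t}\xi(s)^k\lesssim1+\int_0^t\bE\,\xi(s)^k\,ds\qquad(t\le T).
\]
The left side is finite by Theorem \ref{local}, so Gr\"onwall's lemma finishes the proof.
\end{proof}

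\begin{proof}[Proof of Theorem \ref{main}]
By Theorem \ref{uniq}, $X_m=X_{m+1}$ up to time $\tau_m\wedge\tau_{m+1}$. Their common norm is at
most $m$ until then, so $\tau_m\le\tau_{m+1}$. Proposition \ref{unif} gives
$\bP(\tau_m\le T)\le C_{2,T}/m^2$, so $\tau_m\uparrow\infty$ almost surely. Setting $X=X_m$ on
$[0,\tau_m]$ defines a global mild solution. It takes values in every space $V$, so by Theorem
\ref{uniq} it is the only one. By Fatou's lemma and Proposition \ref{unif},
$X\in L^k(\Omega;C([0,T];Y))$ for all $k$ and $T$. Theorem \ref{reg} and Lemma \ref{key}, with
$\theta=1$, now give (i), (ii) and \eqref{force}.

It remains to prove (iii). The random variable $\Lambda=1+\sup_{t\le T}\|\bu(t)\|_{H^1}^2$ has
all moments. It therefore suffices to bound the free energy and the dissipation pathwise by
$C\Lambda$. For the terms containing $\bu$ this is immediate.

Let $\ell(x)=\ln(1+|x|^2)$ and $\ell_j=\min\{\ell,j\}$. Each $\ell_j$ is bounded and
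$1$-Lipschitz, so $e^{t\Delta}\ell_j\le\ell+2\sqrt t$ and $|\nabla e^{t\Delta}\ell_j|\le1$. Pair
the first component of \eqref{mild} with $\ell_j$ and let $j\to\infty$. By \eqref{force},
\[
\int n(t)\,\ell\,dx\le\int n_0\,(\ell+2\sqrt t)\,dx+\int_0^t\|n(\bu+\nabla c)\|_{L^1}\,ds
\lesssim\Lambda\qquad(t\le T).
\]
We combine this with the pointwise inequalities
\[
-2\ell n-e^{-2\ell}\le n\ln n\le n\ln K,\qquad
\big|\ln|x-x'|\big|\le\ln^-|x-x'|+\tfrac12\ell(x)+\tfrac12\ell(x').
\]
The lower bound for $n\ln n$ is $z\ln z\ge-1$ with $z=ne^{2\ell}$, and the last inequality follows
from $|x-x'|^2\le(1+|x|^2)(1+|x'|^2)$. Since $e^{-2\ell}$ and $\ln^-|\cdot|$ are integrable and
$n\le K$, we obtain
\begin{equation}\label{ent}
\sup_{t\le T}\int\big(n|\ln n|+n|c|\big)dx\lesssim\Lambda .
\end{equation}
Hence $\sup_{t\le T}|\mathcal J[n,\bu]|\lesssim\Lambda$.

For the dissipation, use \eqref{test} with $\varphi(r)=\ln(1+r_+/\varepsilon)$, where
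$0<\varepsilon<1$. Then $0\le\psi(n)\le n$. On $r\ge0$ the primitive of $\varphi$ is
$h_\varepsilon(r)-r\ln\varepsilon$, with $h_\varepsilon(r)=\int_0^r\ln(z+\varepsilon)\,dz$.
Integrating in time and using conservation of mass, we find
\[
\int_0^T\!\!\int\frac{|\nabla n|^2}{n+\varepsilon}\,dx\,dt
\le KMT+\int h_\varepsilon(n_0)\,dx-\int h_\varepsilon(n(T))\,dx .
\]
Since $n\ln n-n\le h_\varepsilon(n)\le n\ln(K+1)$, the right side is at most $C\Lambda$ by
\eqref{ent}, uniformly in $\varepsilon$. Letting $\varepsilon\downarrow0$ and using
\eqref{force}, we conclude that
\[
\int_0^T\!\!\int n|\nabla(\ln n-c)|^2dx\,dt
\le2\int_0^T\!\!\int\frac{|\nabla n|^2}{n}\,dx\,dt+2M\int_0^T\|\nabla c\|_{L^\infty}^2dt
\lesssim\Lambda .
\]
Taking $k$-th moments proves (iii).
\end{proof}

\end{document}
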